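\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\KK{{\mathbb K}}
\def\TT{{\mathbb T}}
\def\T{{\bf T}}
\def\Tf{{\bf T}_{\rm fin}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\K{{\mathcal K}}
\def\g{{\mathfrak g}}
\def\glM{\mathfrak{gl}^M}
\def\Hom{{\rm Hom}}
\def\Ext{{\rm Ext}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}
\title{Mackey Lie algebras of arbitrary cardinality and universal tensor categories for partially ordered filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
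Penkov and Tsanov constructed a universal tensor category for two paired objects with finite filtrations, using the Mackey Lie algebra of a space of dimension $\aleph_t$, $t\in\NN$. We prove that this construction is universal in every infinite dimension, so that both filtrations may be transfinite. We also obtain the universal property for families of subobjects indexed by two arbitrary posets. The universal category is abelian for join-semilattices, in particular for chains of any order type, and for well partial orders. For well partial orders we compute all Ext-groups between simple objects: they are given by Schur functors of the cohomology of the open intervals of the posets.
\end{abstract}

\section{Introduction}

Throughout, a {\it tensor category} is a $\CC$-linear abelian symmetric monoidal category with exact tensor product, as in \cite{ChP21}. Let $P$ and $Q$ be posets with least elements $0$. We construct a category $\Tf$ of Lie algebra modules which is universal for the following structure: two objects $A,B$, a morphism $A\otimes B\to{\bf 1}$, and increasing families of subobjects
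$$
(A_p\subset A)_{p\in P}\;,\qquad (B_q\subset B)_{q\in Q}\;,\qquad A_0=0\;,\; B_0=0\;.
$$
Every such structure in a tensor category is the image of one fixed structure in $\Tf$ under a left exact symmetric monoidal functor, and the functor is unique up to isomorphism (Theorem \ref{Univ}). The category $\Tf$ is abelian if $P,Q$ are both join-semilattices or both well partial orders. This covers filtrations of any order type, all finite posets, and arbitrary families of subobjects, whose finite sums are indexed by a join-semilattice.

The case without filtrations was settled in \cite{DPS} and \cite{SS}. Chirvasitu and Penkov treated one subobject of $A$ in \cite{ChP19}, a transfinite filtration of $A$ alone in \cite{ChP17}, and one subobject in each of $A,B$ in \cite{ChP21}. The closest result to ours is that of Penkov and Tsanov \cite[Theorem 8.1]{PT}, where $P=Q$ is a finite chain. Their category $\T_t$ consists of modules over the Mackey Lie algebra $\glM$ of a space $V$ of dimension $\aleph_t$, $t\in\NN$, which are also free modules over a commutative algebra $I$. They compute the Ext-groups between simples in $\T_t$ and in an auxiliary category $\TT_t$. A finite flag without a pairing was studied by Yu \cite{Yu}.

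We go beyond these results in three ways. First, we allow $\dim V=\aleph_\tau$ for any ordinal $\tau$, singular cardinals included. We prove the universality of $\T_\tau$ and compute the Ext-groups between simples in $\T_\tau$ and $\TT_\tau$. Second, for arbitrary $P,Q$ we realize the universal category by modules over a subalgebra of $\glM$, with the ordinary tensor product. It follows that $\T_t$ itself can be realized with $\dim V=\aleph_0$ and without $I$ (Corollary \ref{Indep}). Third, we compute all Ext-groups between simples for well partial orders (Theorem \ref{ExtThm}). They may occur in any number of degrees, and the category need not be Koszul.

The proofs of universality in \cite{ChP17,ChP21,PT} rest on Koszulity, so a different argument is needed. We show directly that every submodule of a tensor module is a common kernel of diagrams (Theorem \ref{Sub}). Several ideas are borrowed. The algebra $I$ comes from \cite{ChP21}, and dense subalgebras from \cite{PS}. Our diagrams combine the downwards walled Brauer diagrams of \cite{SS} with the weighted bijections of \cite{Yu}, and the passage from diagrams to left exact functors follows \cite{SS}. Working over the fraction field of an algebra of generic forms is a device used in \cite{Sn}, and our density condition is an infinitesimal analogue of the ultrahomogeneity of \cite{HS}.

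The paper is arranged as follows. In \S2 we define the Lie algebras and prove their density. In \S3 we study $I$, and in \S4 the diagrams. The structure of the module categories is determined in \S5, and the Ext-groups in \S6. Universality is proved in \S7.

\section{Basic notions}

The ground field is $\CC$ unless another is named. For a Young diagram $\lambda$ we write $\lambda^\perp$ for its conjugate and $Z_\lambda$ for the corresponding Schur functor of $Z$. The Littlewood--Richardson numbers are $N^\lambda_{\mu\nu}$. A poset is a {\it well partial order} if it has no infinite strictly descending chain and no infinite antichain. Finite products of such posets are again well partial orders.

\subsection{Mackey Lie algebras and models}

Let $\B$ be an infinite set. Let $V^*$ and $\bar V$ be the spaces of all rows and all columns indexed by $\B$, and let $V_*$ and $V$ be the subspaces of finitely supported vectors. The {\it Mackey Lie algebra} $\glM$ consists of the $\B\times\B$-matrices with finitely supported rows and columns. It acts by $x\mapsto -xg$ on $V^*$ and by $y\mapsto gy$ on $\bar V$. The product $xy\in\CC$ is defined when the supports of $x$ and $y$ have finite intersection. We often use the following fact.
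\begin{equation}\label{ND}
\begin{array}{l}
\text{For finite-dimensional } X'\subset V^*,\ Y'\subset\bar V,\\
\text{the maps } V\to (X')^* \text{ and } V_*\to (Y')^* \text{ are onto.}
\end{array}
\end{equation}

Consider graded subspaces $X=\bigoplus_{p\in P}E_p\subset V^*$ and $Y=\bigoplus_{q\in Q}F_q\subset \bar V$ with infinite-dimensional components, such that $E_0=V_*$ and $F_0=V$. Put $X_{\le p}=\bigoplus_{r\le p}E_r$ and $E_+=\bigoplus_{p>0}E_p$, and similarly for $Y$. Let $D$ be either $V_*\otimes Y+X\otimes V$, or $X\otimes Y$ provided that all products $xy$ are defined. The product gives a linear form ${\bf p}:D\to\CC$.

A {\it graded pair} $\Sigma=(X',Y')$ consists of finite-dimensional graded subspaces $X'=\bigoplus E'_p\subset X$ and $Y'=\bigoplus F'_q\subset Y$. Linear maps $\phi:X'\to X$, $\psi:Y'\to Y$ are {\it compatible} if $\phi(E'_p)\subset X_{\le p}$, $\psi(F'_q)\subset Y_{\le q}$, and ${\bf p}(\phi x\otimes y+x\otimes\psi y)=0$ for all homogeneous $x\in X'$, $y\in Y'$ with $x\otimes y\in D$.

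\begin{definition}
A {\it model} for $(P,Q)$ consists of $X,Y,D$ as above and a subalgebra $\g\subset\glM$ which preserves all $X_{\le p}$, all $Y_{\le q}$ and ${\bf p}$, and is {\it dense}: any compatible maps on any graded pair are the restrictions of an element of $\g$.
\end{definition}

\begin{example}[The Mackey model]\label{Mackey}
Let $|\B|=\aleph_\tau$ for an ordinal $\tau$. Let $V^*_\alpha\subset V^*$ and $\bar V_\alpha\subset\bar V$ consist of the vectors with fewer than $\aleph_\alpha$ nonzero entries. Let $P=Q$ be the ordinal $\{0\}\cup\{1+\alpha:\alpha\le\tau\}$. Choose complements $E_{1+\alpha}$ of $V^*_\alpha$ in $V^*_{\alpha+1}$, and $F_{1+\alpha}$ of $\bar V_\alpha$ in $\bar V_{\alpha+1}$. The filtrations are continuous at limit ordinals, so $X=V^*$ and $Y=\bar V$. Take $D=V_*\otimes\bar V+V^*\otimes V$ and $\g=\glM$.
\end{example}

\begin{example}[The split model]\label{Split}
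Let $P,Q$ be arbitrary, and let $\B$ be a disjoint union of countably infinite sets $\B_s$, $s\in P\sqcup Q$. For $p>0$, let $E_p$ be a complement of the finitely supported rows in the space of all rows supported on $\B_p$. Define $F_q$ in the same way using columns and $\B_q$. Take $D=X\otimes Y$, and let $\g$ consist of all elements of $\glM$ which preserve the $X_{\le p}$, the $Y_{\le q}$ and ${\bf p}$.
\end{example}

\subsection{Density}

\begin{theorem}\label{Dense}
Examples \ref{Mackey} and \ref{Split} are models.
\end{theorem}

The use of disjoint supports in the proof goes back to \cite[Lemma 4.2]{ChP19}; see also \cite[\S5.2]{PT}.

\begin{proof}
Only density requires an argument. In both cases $\g$ contains the matrices with finitely many nonzero entries, which we call finite. Let $\phi,\psi$ be compatible maps on $(X',Y')$.

{\it Step 1.} Let $C\subset\B$ be a finite set supporting $E'_0$, $F'_0$ and their images. Define a $C\times C$-matrix $g$ as $\psi$ on $F'_0$, and on a complement of $F'_0$ in $\CC^C$ so that $x(gy)=-(\phi x)y$ for all $x\in E'_0$. By compatibility this identity holds for all $y\in\CC^C$. After subtracting $g$ we have $\phi(E'_0)=0$ and $\psi(F'_0)=0$. Hence $\psi(Y')\perp E'_0$ and $\phi(X')\perp F'_0$.

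Fix a homogeneous basis $(y_j)$ of $Y'$. In the split model we make one more reduction. Choose rows $\eta_j\in V_*$ dual to the $y_j$, and columns $t_j\in V$ with $xt_j=x\psi(y_j)$ for all $x\in X'$, taking $t_j=0$ for $y_j\in F'_0$. The finite matrix $\sum t_j\eta_j$ kills $E'_0$ and $F'_0$. After subtracting it we have $\psi(Y')\perp X'$, and hence $\phi(X')\perp Y'$.

By symmetry and linearity we may now assume that $\phi=0$, and that $\psi$ sends one basis vector $y\in F'_q$, $q>0$, to some $z\in Y_{\le q}$ and kills the other $y_j$. In the Mackey model $z\perp E'_0$, and we put $\varkappa=\aleph_\alpha$, where $q=1+\alpha$. In the split model $z\perp X'$, and we put $\varkappa=\aleph_0$.

{\it Step 2.} There are $\varkappa$ rows $\xi_k\in V_*$ with pairwise disjoint supports, such that $\xi_ky=1$ and $\xi_k$ kills the other $y_j$. Indeed, after deleting fewer than $\varkappa$ coordinates, $y$ is still not a combination of the other $y_j$. So one such row exists outside any set of cardinality less than $\varkappa$. A union of fewer than $\varkappa$ finite sets has cardinality less than $\varkappa$, whether or not $\varkappa$ is regular, so transfinite recursion applies. In the split model the same argument works inside $\B_q$, and we take the $\xi_k$ supported there.

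{\it Step 3.} Call a column {\it good} if it is a sum of at most $\varkappa$ vectors $u_k\in V$ orthogonal to $X'$, with each $b\in\B$ lying in finitely many of their supports. Good columns form a vector space orthogonal to $E'_0$. We claim that $z$ is good.

In the split model write $z=u+z'$, where $u\in V$, and $z'$ is supported on finitely many $\B_r$ with $0<r\le q$ and away from the supports of the vectors of $X'$. For the $u_k$ take $u$ and the single entries of $z'$.

In the Mackey model let $\rho:V\to (X')^*$ be the restriction map. For $Z\subset\B$ let $H(Z)$ be the image under $\rho$ of the vectors supported on $Z$. We first show that any $z\in Y_{\le q}$ is good modulo $V$, by induction on $\dim H(Z)$, where $Z={\rm supp}\,z$. If $H(Z)=0$, use the single entries of $z$. Otherwise take a maximal family of disjoint finite sets $Z_k\subset Z$ with $H(Z_k)=H(Z)$. By maximality, the induction hypothesis applies to the part of $z$ outside these sets. If the family is finite, the remaining part lies in $V$. If it is infinite, divide it into sequences $Z_1,Z_2,\dots$. In each sequence put $w_1=0$ and choose $w_{k+1}$ supported on $Z_{k+1}$ with $\rho(w_{k+1})=\rho(z|_{Z_k}+w_k)$. The vectors $z|_{Z_k}+w_k-w_{k+1}$ lie in $\ker\rho$ and add up to $\sum_k z|_{Z_k}$. This completes the induction.

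It remains to treat $z\in V$ with $z\perp E'_0$. Since $E'_+\cap V_*=0$, there are $w_1,w_2,\ldots\in V$ with $\rho(w_k)=\rho(z)$ whose supports are disjoint from each other and from the supports of the vectors of $E'_0$. Then $z=(z-w_1)+(w_1-w_2)+\cdots$ is good.

{\it Step 4.} The matrix $g=\sum_ku_k\xi_k$ has finitely supported rows and columns. It kills $X'$ and restricts to $\psi$ on $Y'$. This settles the Mackey model. In the split model each $x\in X$ is orthogonal to almost all $u_k$, so $Xg\subset V_*$ and $g$ preserves ${\bf p}$. Also $gY\subset Y_{\le q}$, and $gY_{\le r}\subset V$ for $r\not\ge q$. Thus $g\in\g$.
\end{proof}

From now on we fix an arbitrary model.

\section{The module $I$}

Let $I$ be the quotient of $S^\bullet(X\otimes Y)$ by the ideal generated by the elements $d-{\bf p}(d)$, $d\in D$. Write $\langle x,y\rangle\in I$ for the class of $x\otimes y$. The Lie algebra $\g$ acts on $I$ by derivations. If $D=X\otimes Y$ then $I=\CC$; otherwise $I\cong S^\bullet(E_+\otimes F_+)$ as an algebra. In the Mackey model with finite $\tau$, this is the algebra $I$ of \cite{ChP21,PT}. Let $\KK$ be the fraction field of $I$.

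Put $X^p=X/\bigoplus_{r\not\ge p}E_r$, and define $Y^q$ likewise. In the Mackey model $X^0=V^*$ and $X^{1+\alpha}=V^*/V^*_\alpha$. We regard $E_p$ as a $\g$-module by identifying it with the image of $X_{\le p}$ in $X^p$, and similarly for $F_q$. For a {\it word} $c=(p_1,\dots,p_m;q_1,\dots,q_n)$ with {\it labels} $p_i\in P$, $q_j\in Q$, put
$$
J_c=X^{p_1}\otimes\dots\otimes X^{p_m}\otimes Y^{q_1}\otimes\dots\otimes Y^{q_n}\;,\qquad I_c=I\otimes J_c\;.
$$
An $(I,\g)$-module is an $I$-module with a $\g$-action satisfying the Leibniz rule. A finite direct sum of modules $I_c$ is called {\it standard}. Let $\T$ be the category of $(I,\g)$-modules isomorphic to subquotients of arbitrary direct sums of the $I_c$. It is a Grothendieck category.

For a graded pair $\Sigma=(X',Y')$, let $I[\Sigma]\subset I$ be the subalgebra generated by $\langle X',Y'\rangle$. Let $J_c(\Sigma)\subset J_c$ be the tensor product of the images of $X'$ and $Y'$.

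\begin{prop}\label{Flat}
All objects of $\T$ are flat over $I$, and $\KK^\g=\CC$. In particular $(\T,\otimes_I)$ is a tensor category.
\end{prop}

\begin{proof}
We may assume $D\ne X\otimes Y$. By (\ref{ND}), the graded pairs for which $E'_0\to(Y')^*$ is onto are cofinal. For such a pair $\Sigma$, choose homogeneous bases $(e_i)$ of $E'_+$ and $(f_j)$ of $F'_+$. Choose $a_j\in E'_0$ with $a_jf_k=\delta_{jk}$ and $a_j\perp F'_0$. By density some $g_{ij}\in\g$ sends $e_i$ to $a_j$ and kills $E'_0$, $Y'$ and the other $e_k$. It acts on the polynomial ring $I[\Sigma]=\CC[z_{ij}]$, $z_{ij}=\langle e_i,f_j\rangle$, as $\partial/\partial z_{ij}$. This gives $\KK^\g=\CC$.

Let $M_1\subset M_2$ be submodules of a direct sum $N=\bigoplus I_c$, and put $N[\Sigma]=\bigoplus I[\Sigma]\otimes J_c(\Sigma)$. The $g_{ij}$ preserve $N[\Sigma]$, where they commute and are locally nilpotent. By Taylor's formula (Kashiwara's lemma), a $\CC[z_{ij}]$-module with such operators is freely generated by their common kernel. Hence $(M_2\cap N[\Sigma])/(M_1\cap N[\Sigma])$ is free over $I[\Sigma]$. The direct limit $M_2/M_1$ is therefore flat over $I=\varinjlim I[\Sigma]$. By flatness, a tensor product of subquotients is a subquotient of the tensor product.
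\end{proof}

\section{Background from category theory}

\begin{definition}
A {\it diagram} from a word $c$ to a word $d$ consists of a partial matching between $P$-positions and $Q$-positions of $c$ labelled $0$, together with bijections from the unmatched $P$-positions and $Q$-positions of $c$ to the $P$-positions and $Q$-positions of $d$, respectively. Each position must be sent to one with a greater or equal label. Let $\C(c,d)$ be the vector space with the diagrams as a basis.
\end{definition}

Composition and concatenation make $\C$ a linear symmetric monoidal category. A noninvertible diagram either matches two positions or strictly increases a label. If $c\cong d$, all diagrams $c\to d$ are invertible. Thus $\C(d,d)=\CC[\mathfrak S_d]$, where $\mathfrak S_d$ is the group of label-preserving permutations.

A {\it datum} in a tensor category $\D$ consists of functors $p\mapsto A^p$ from $P$ to $\D$ and $q\mapsto B^q$ from $Q$ to $\D$, and a morphism $A^0\otimes B^0\to{\bf 1}$. Morphisms of data are pairs of natural transformations compatible with the pairings. A datum defines a symmetric monoidal functor $\Theta:\C\to\D$. It sends $c$ to $\bigotimes A^{p_i}\otimes\bigotimes B^{q_j}$, and a diagram acts by contracting the matched factors, permuting the others, and applying the transition maps. Every diagram is built from these three operations. Hence data in $\D$ are equivalent to linear symmetric monoidal functors $\C\to\D$.

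The {\it canonical datum} $(I\otimes X^p,\,I\otimes Y^q,\,\langle\cdot,\cdot\rangle)$ in $\T$ gives the functor $c\mapsto I_c$. This functor is faithful. To see this, extend the standard bases of $V_*,V$ to homogeneous bases of $X,Y$. Given a diagram $f$, form a tensor $t$ of distinct basis vectors, with a dual pair at each matched pair of positions, and at every other position a vector whose degree is the label of its target. For a diagram $f'$ with the same source and target, the coefficient of the basis tensor $f(t)$ in $f'(t)$ is $\delta_{ff'}$.

For a standard module $N=\bigoplus I_{c_i}$ put $\C(N,d)=\bigoplus\C(c_i,d)$. These spaces are finite-dimensional. If the labels of $d$ are restricted to a finite set, only finitely many of them are nonzero. A {\it left ideal} of $\C(N,-)$ is a family of subspaces $\K(d)\subset\C(N,d)$ closed under composition with diagrams. For words $d\le d'$ in $P^m\times Q^n$, let $\iota:d\to d'$ be the diagram which keeps all positions in place.

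\begin{lemma}\label{FG}
{\rm (a)} If $P,Q$ are well partial orders, every left ideal of $\C(N,-)$ is finitely generated.

{\rm (b)} If $P,Q$ are join-semilattices and $f:N'\to N$ is a matrix of linear combinations of diagrams, the left ideal $\{h:hf=0\}$ is finitely generated.
\end{lemma}

\begin{proof}
(a) Only finitely many pairs $(m,n)$ contribute, so fix one. Forgetting the labels of $d\in P^m\times Q^n$ embeds all $\C(N,d)$ in one finite-dimensional space, and composition with $\iota$ becomes inclusion. For each $k\geq1$ the set $\{d:\dim\K(d)\ge k\}$ has finitely many minimal elements. The spaces $\K(d)$ at these elements generate.

(b) Choose finite join-closed sets $P_0,Q_0$ containing $0$ and all labels of $N,N'$. Obtain $d^-$ from $d$ by replacing each label by the greatest element of $P_0$ or $Q_0$ below it. Composition with $\iota:d^-\to d$ is bijective on both $\C(N,-)$ and $\C(N',-)$. So the ideal is generated at words with labels in $P_0,Q_0$.
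\end{proof}

\section{Categories of tensor modules}

\subsection{Submodules of standard modules}

For a submodule $M$ of a standard module $N$, let $M^\perp$ be the left ideal of all $f\in\C(N,d)$ with $f(M)=0$.

\begin{theorem}\label{Sub}
We have $M=\bigcap_{f\in M^\perp}\ker f$.
\end{theorem}

Three lemmas precede the proof. In this subsection scalars are extended to $\KK$, and we write $N_\KK=\KK\otimes_IN$. The form $\langle\cdot,\cdot\rangle$ is defined on all of $X_\KK\times Y_\KK$, and (\ref{ND}) remains true.

A {\it piece} is a pair of finite-dimensional subspaces $U=\bigoplus U_p\subset X_\KK$ and $W=\bigoplus W_q\subset Y_\KK$. We require $U_0\subset (E_0)_\KK$, and for $p>0$ that $U_p\subset(E_0\oplus E_p)_\KK$ meets $(E_0)_\KK$ trivially; the same is required of $W$. The image of $U$ in $X^p_\KK$ is then isomorphic to $\bigoplus_{r\ge p}U_r$. Define $J_c(U,W)$ as for graded pairs, and let $N(U,W)\subset N_\KK$ be the corresponding direct sum.

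A {\it symmetry} of a piece is a pair of $\KK$-linear maps $\phi:U\to X_\KK$, $\psi:W\to Y_\KK$ with $\phi(U_p)\subset(X_{\le p})_\KK$, $\psi(W_q)\subset(Y_{\le q})_\KK$ and
\begin{equation}\label{Sym}
\langle\phi x,y\rangle+\langle x,\psi y\rangle=0\qquad(x\in U,\ y\in W)\;.
\end{equation}
It induces a $\KK$-linear map $N(U,W)\to N_\KK$ by the Leibniz rule.

\begin{lemma}\label{Stable}
Every symmetry maps $M_\KK\cap N(U,W)$ into $M_\KK$.
\end{lemma}

\begin{proof}
Let $m\in M_\KK\cap N(U,W)$. Choose a graded pair $\Sigma=(X',Y')$ with $U\subset X'_\KK$ and $W\subset Y'_\KK$, so large that the coefficients of $m$ lie in the fraction field of $I[\Sigma]$. Choose graded complements $U^c,W^c$ of $U,W$ in $X'_\KK,Y'_\KK$. By (\ref{ND}), extend $\phi$ to $U^c$ with values in $(V_*)_\KK$ so that (\ref{Sym}) holds on $U^c\times W$. Then extend $\psi$ to $W^c$ with values in $V_\KK$ so that (\ref{Sym}) holds on $X'_\KK\times W^c$. The result is a symmetry of $(X'_\KK,Y'_\KK)$.

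Write it as $\sum_kh_k(\phi_k,\psi_k)$, where the $h_k\in\KK$ are linearly independent over $\CC$ and $\phi_k,\psi_k$ are defined over $\CC$. The form is $\CC$-valued on $D$, so each pair $\phi_k,\psi_k$ is compatible. It is therefore the restriction of some $g_k\in\g$. The operator $g=\sum h_kg_k$ preserves $M_\KK$. By (\ref{Sym}) it acts on $\KK$ as a derivation which kills $I[\Sigma]$. Hence $gm$ is the image of $m$ under the symmetry.
\end{proof}

A piece is a {\it frame} if $U_0$ and $W_0$ are perfectly paired and $U_p\perp W_q$ for $(p,q)\ne(0,0)$. Let $\gamma\in U_0\otimes W_0$ denote the canonical element of a frame.

\begin{lemma}\label{Frame}
Let $(X',Y')$ be a graded pair, let $P_0\subset P$ and $Q_0\subset Q$ be finite sets containing $0$, and let $s\in\NN$. There is a frame with decompositions $U_p=U'_p\oplus A_p$ and $W_q=W'_q\oplus B_q$ such that:
\begin{enumerate}
\item[{\rm (a)}] $E'_p\subset U'_p+U'_0$ and $F'_q\subset W'_q+W'_0$ for all $p,q$;
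\item[{\rm (b)}] $A_p,B_q$ have dimension $s$ for $p\in P_0$, $q\in Q_0$, and are zero otherwise;
\item[{\rm (c)}] for $A=\bigoplus A_p$ and $B=\bigoplus B_q$ we have $A\perp Y'$, $A\perp B$ and $X'\perp B$;
\item[{\rm (d)}] the component of $\gamma$ in $A_0\otimes B_0$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarge $(X',Y')$ to $(X'',Y'')$ by adding $s$ new basis vectors in each nonzero degree of $P_0$ and $Q_0$. Correct the basis vectors of $E''_+$ by elements of $(V_*)_\KK$ to make them orthogonal to $Y''$. For $p>0$, the corrected old and new vectors span $U'_p$ and $A_p$, respectively. Let $U^1_0$ be spanned by $E'_0$ and the corrections. Next correct the basis vectors of $F''_+$ by elements of $V_\KK$ to make them orthogonal to $U^1_0\oplus U_+$, and define $W'_q$, $B_q$ and $W^1_0$ in the same way. Then $U_+$ is orthogonal to $Y''_\KK+W_+=W_0^1\oplus W_+$.

The infinite-dimensional spaces $(V_*)_\KK\cap W_+^\perp$ and $V_\KK\cap U_+^\perp$ contain $U_0^1$ and $W_0^1$. They are nondegenerately paired, by (\ref{ND}) and because $U_+\cap(V_*)_\KK=0$ and $W_+\cap V_\KK=0$. Inside them enlarge $U_0^1,W_0^1$ to perfectly paired finite-dimensional spaces $U_0^2,W_0^2$, and enlarge further to
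$$
U_0=U_0^2\oplus A_0\oplus B_0^*\;,\qquad W_0=W_0^2\oplus A_0^*\oplus B_0\;.
$$
Here $\dim A_0=\dim B_0=s$, summands in the same place are dual, and the others are orthogonal. Put $U_0'=U_0^2\oplus B_0^*$ and $W'_0=W_0^2\oplus A_0^*$.
\end{proof}

For a frame, the Lie algebra
$$
\mathfrak l=\mathfrak{gl}(U_0)\oplus\bigoplus_{p>0}\mathfrak{gl}(U_p)\oplus\bigoplus_{q>0}\mathfrak{gl}(W_q)
$$
consists of symmetries, with $\mathfrak{gl}(U_0)$ acting dually on $W_0$. Put $\Delta_d=\bigotimes U_{p_i}\otimes\bigotimes W_{q_j}$. Then $J_c(U,W)=\bigoplus_{c'\ge c}\Delta_{c'}$ is a semisimple $\mathfrak l$-module. Let $\bar\Delta_d$ be the quotient of $\Delta_d$ by the span of the tensors having $\gamma$ in some pair of positions, and let $\pi_d:J_d(U,W)\to\bar\Delta_d$ be the projection.

\begin{lemma}\label{FFT}
Every simple constituent of $\Delta_c$ embeds in $\bar\Delta_d$ for some $d$ obtained from $c$ by deleting labels $0$. Every $\mathfrak l$-morphism $N(U,W)\to\bar\Delta_d$ equals $\pi_df$ for some $f\in\KK\otimes\C(N,d)$.
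\end{lemma}

\begin{proof}
The first statement follows by induction on the length of $c$. For the second, consider a summand $\Delta_{c'}\subset J_c(U,W)$ and lift a morphism $\Delta_{c'}\to\bar\Delta_d$ to $\Delta_d$. By the first fundamental theorem of invariant theory for general linear groups \cite[Chapter 5]{GW}, the lift is a linear combination of compositions of contractions of $U_0$ with $W_0$, followed by permutations and insertions of $\gamma$. The terms with an insertion vanish in $\bar\Delta_d$. Since $c'\ge c$, each remaining term comes from a diagram $f:c\to d$. By the orthogonality relations of a frame, $\pi_df$ vanishes on the other summands of $J_c(U,W)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Sub}]
Let $v\in N\setminus M$. Since $N/M$ is flat, $v\notin M_\KK$. Choose finite sets $P_0,Q_0$ containing $0$ and all degrees involved in $v$. The spaces $\KK\otimes\C(N,d)$ with labels of $d$ in $P_0,Q_0$ have finite total dimension. So there is a finite set $M_0\subset M$ such that any $f$ in these spaces which kills $M_0$ also kills $M$. Choose a graded pair $(X',Y')$ with $M_0\cup\{v\}\subset N(X'_\KK,Y'_\KK)$. Apply Lemma \ref{Frame} with $s=\dim X'+\dim Y'$.

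By Lemma \ref{Stable}, $M'=M_\KK\cap N(U,W)$ is an $\mathfrak l$-submodule. It does not contain $v$. By Lemma \ref{Frame}(a), $v$ lies in a sum of modules $\Delta_{c'}$ with labels in $P_0,Q_0$. Semisimplicity and Lemma \ref{FFT} now give a word $d$ with labels in $P_0,Q_0$, and $f\in\KK\otimes\C(N,d)$, such that
$$
\pi_df(M')=0\;,\qquad \pi_df(v)\ne0\;.
$$

We claim that $f(M)=0$. For $p\in P_0$ choose a linear map $\alpha_p:X'_\KK\to A_p$ with the same kernel as $X'_\KK\to X^p_\KK$. Choose $\beta_q:Y'_\KK\to B_q$ similarly, and put $\alpha=\sum\alpha_p$, $\beta=\sum\beta_q$. Extended by zero on $A$ and $B$, these maps form a symmetry $\theta$ of the piece $(X'_\KK\oplus A,\,Y'_\KK\oplus B)$, by Lemma \ref{Frame}(c). This symmetry preserves the piece and is nilpotent. Hence $\exp(\theta)M_0\subset M'$ by Lemma \ref{Stable}. The operator $\exp(\theta)$ acts by $1+\alpha$ and $1+\beta$ on the tensor factors, and it commutes with diagrams.

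Let $\sigma:J_d(U,W)\to\bigotimes A_{p_i}\otimes\bigotimes B_{q_j}$ be the projection. It factors through $\pi_d$ by Lemma \ref{Frame}(d). For $u\in M_0$ we obtain
$$
0=\sigma f(\exp(\theta)u)=\Big(\bigotimes\alpha_{p_i}\otimes\bigotimes\beta_{q_j}\Big)f(u)\;.
$$
The map in parentheses is injective on $J_d(X'_\KK,Y'_\KK)$. So $f(M_0)=0$, which proves the claim.

Finally, the space of all $f\in\KK\otimes\C(N,d)$ killing $M$ is stable under the action of $\g$ on coefficients, because diagrams commute with $\g$. The vectors of its reduced echelon basis are therefore killed by $\g$. By Proposition \ref{Flat} they lie in $\C(N,d)$, and one of them does not kill $v$.
\end{proof}

\subsection{Simple and injective objects}

Let $L_d\subset J_d$ consist of the tensors in $\bigotimes E_{p_i}\otimes\bigotimes F_{q_j}$ killed by all contractions of a factor $V_*$ with a factor $V$. All noninvertible diagrams kill $I\otimes L_d$. The group algebra $\CC[\mathfrak S_d]$ acts faithfully on $L_d$, as one sees on a product of distinct basis vectors whose factors in $V_*$ and $V$ are orthogonal.

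Let $\bm\Lambda$ be the set of pairs $\bm\lambda=(\lambda_\bullet;\mu_\bullet)$ of families of Young diagrams indexed by $P$ and $Q$, almost all empty. An element $\bm\lambda$ determines a word $d$ up to isomorphism and a primitive idempotent $e\in\CC[\mathfrak S_d]$ up to conjugacy. Put $I_{\bm\lambda}=eI_d$ and
$$
L_{\bm\lambda}=eL_d=V_{\lambda_0;\mu_0}\otimes\bigotimes_{p>0}(E_p)_{\lambda_p}\otimes\bigotimes_{q>0}(F_q)_{\mu_q}\;,\qquad K_{\bm\lambda}=I\otimes L_{\bm\lambda}\;.
$$
Here $V_{\lambda;\mu}$ is the space of traceless tensors in $(V_*)_\lambda\otimes V_\mu$.

\begin{theorem}\label{Inj}
{\rm (a)} If $M$ is a submodule of a standard module $N$, every morphism $M\to I_d$ is the restriction of an element of $\C(N,d)$. In particular, the functor $\C\to\T$ is fully faithful.

{\rm (b)} Standard modules are injective in $\T$.

{\rm (c)} The $K_{\bm\lambda}$ are pairwise nonisomorphic and exhaust the simple objects of $\T$. They have scalar endomorphisms, and $I_{\bm\lambda}$ is an injective hull of $K_{\bm\lambda}$.
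\end{theorem}

\begin{proof}
Let $\K\subset\C(d,-)$ be a left ideal and $e\in\CC[\mathfrak S_d]$ an idempotent. The properties of $L_d$ give
\begin{equation}\label{Kill}
\K(d)e=0\quad\Longrightarrow\quad \K\ \text{ kills }\ I\otimes eL_d\;.
\end{equation}
As $\CC[\mathfrak S_d]$ is semisimple, the common kernel of $\K$ is nonzero unless $1\in\K(d)$.

(a) Let $\Gamma\subset N\oplus I_d$ be the graph of the morphism. The second components $b$ of the elements $(a,b)\in\Gamma^\perp$ form a left ideal. By Theorem \ref{Sub} its common kernel is $\Gamma\cap I_d=0$. So $(a,1)\in\Gamma^\perp$ for some $a$, and the morphism is the restriction of $-a$.

(b) Let $M$ be a submodule of an arbitrary direct sum $N$ of modules $I_c$, and let $h:M\to I_d$. For each finite partial sum $N'$, the extensions of $h|_{M\cap N'}$ to $N'$ form a nonempty finite-dimensional affine space, by (a). A directed inverse limit of such spaces is nonempty, so $h$ extends to $N$. If $M_0\subset M\subset M_1\subset N$, a morphism $M/M_0\to I_d$ can therefore be lifted to $M$, extended to $N$, and restricted to give a morphism $M_1/M_0\to I_d$.

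(c) Let $0\ne M\subset I_{\bm\lambda}=eI_d$. The proper left ideal $M^\perp(d)$ contains the maximal left ideal $\CC[\mathfrak S_d](1-e)$, so the two are equal. By (\ref{Kill}) and Theorem \ref{Sub}, $M\supset K_{\bm\lambda}$. Thus $K_{\bm\lambda}$ is simple and essential in $I_{\bm\lambda}$. Part (a) gives
\begin{equation}\label{HomK}
\Hom(K_{\bm\lambda},I_{d'})=\C(d,d')e\ \text{ if } d'\cong d\;,\qquad \Hom(K_{\bm\lambda},I_{d'})=0\ \text{ otherwise.}
\end{equation}
Hence $\dim\Hom(K_{\bm\lambda},I_{\bm\kappa})=\delta_{\bm\lambda\bm\kappa}$. Any simple object is a subquotient of a standard module. By Theorem \ref{Sub} it has a nonzero morphism to some $I_d$, and hence to some $I_{\bm\lambda}$.
\end{proof}

\subsection{The category $\Tf$}

Let $\Tf\subset\T$ be the full subcategory of objects isomorphic to kernels of morphisms between standard modules.

\begin{prop}\label{Fin}
{\rm (a)} The category $\Tf$ is closed under kernels and $\otimes_I$.

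{\rm (b)} If $P,Q$ are both join-semilattices or both well partial orders, $\Tf$ is an abelian subcategory of $\T$, and its objects have resolutions by standard modules.

{\rm (c)} If $P,Q$ are well partial orders, $\Tf$ consists of all subquotients of standard modules, and all objects of $\T$ are free over $I$.
\end{prop}

\begin{proof}
(a) Let $M=\ker f\subset N$ and $M'=\ker f'\subset N'$. A morphism $h:M\to M'$ extends to $\tilde h:N\to N'$. By this and flatness,
\begin{equation}\label{Ker}
\ker h=\ker(f,\tilde h)\;,\qquad M\otimes_IM'=\ker(f\otimes1,\,1\otimes f')\;.
\end{equation}

(b) We use the usual argument for coherent functors, cf.\ \cite{Au}. By Lemma \ref{FG} and Theorem \ref{Sub}, the image of a morphism of standard modules is the kernel of another one. So standard resolutions exist, and cokernels of morphisms of standard modules lie in $\Tf$. By (a), so do all cohomology objects of complexes of standard modules. The cokernel of any morphism in $\Tf$ is such an object: take the cone of a lift to resolutions.

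(c) By Lemma \ref{FG}(a) and Theorem \ref{Sub}, every submodule of a standard module is the kernel of a morphism to a standard module. This gives the first claim. The same two results show that standard modules are artinian. Hence every nonzero object of $\T$ has a simple subobject, and every object has a continuous well-ordered filtration with factors $K_{\bm\lambda}$. These factors are free over $I$.
\end{proof}

In the Mackey model we write $\T_\tau$ for $\T$. Let $\TT_\tau$ be the category of $\glM$-modules which are subquotients of direct sums of the modules $(V^*)^{\otimes m}\otimes\bar V^{\otimes n}$. An $(I,\glM)$-module $M$ lying in $\TT_\tau$ is a quotient of $I\otimes M$, so it lies in $\T_\tau$. Together with Proposition \ref{Fin}(c), this shows that $\T_\tau$ is the category of $(I,\glM)$-modules which lie in $\TT_\tau$ and are free over $I$. For finite $\tau$, our $\TT_\tau$, $\T_\tau$ and $\Tf$ are thus the categories of \cite{PT}.

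The $L_{\bm\lambda}$ are pairwise nonisomorphic simple objects of $\TT_\tau$, because the $K_{\bm\lambda}$ are so in $\T_\tau$. There are no others. Indeed, $V_*^{\otimes m}\otimes V^{\otimes n}$ has a finite filtration with factors $V_{\lambda;\mu}$ \cite{PSt,PS}. So $(V^*)^{\otimes m}\otimes\bar V^{\otimes n}$ has a continuous well-ordered filtration with factors $L_{\bm\lambda}$.

\section{Injective resolutions and Ext-groups}

In this section $P,Q$ are well partial orders. We use the following result of \cite{DPS,SS}, in the form recorded in \cite[\S5.1]{PT}. There is a finite exact sequence of $\glM$-modules
\begin{equation}\label{Kos}
0\to V_{\lambda;\mu}\to C^0\to C^1\to\cdots\;,\qquad C^k=\bigoplus_{\xi,\eta:\;|\xi|=|\lambda|-k}m^{\lambda;\mu}_{\xi;\eta}\,(V_*)_\xi\otimes V_\eta\;,
\end{equation}
where $m^{\lambda;\mu}_{\xi;\eta}=\sum_\nu N^\lambda_{\xi\nu}N^\mu_{\nu^\perp\eta}$. Its differentials are given by contractions, so exactness for any infinite $\B$ follows from the countable case by taking unions.

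Let $\mathcal R$ be the semisimple tensor category of polynomial functors in vector space variables $u_p$, $p\in P$, and $w_q$, $q\in Q$. Its simple objects are $S_{\bm\kappa}=\bigotimes(u_p)_{\kappa_p}\otimes\bigotimes(w_q)_{\nu_q}$ for $\bm\kappa=(\kappa_\bullet;\nu_\bullet)\in\bm\Lambda$. We use graded objects of $\mathcal R$ with the Koszul sign rule, and $[-n]$ raises degrees by $n$. For $M\in\Tf$ put
$$
\E(M)=\bigoplus_{n,\bm\kappa}\Ext^n_\T(K_{\bm\kappa},M)\otimes S_{\bm\kappa}[-n]\;.
$$
For $p<r$, let $\tilde H^\bullet(p,r)$ be the reduced cohomology of the order complex of the open interval $(p,r)$. For an empty interval it is $\CC$ in degree $-1$. Define
$$
\hat u_p=u_p\oplus\bigoplus_{r>p,\;n\ge1}\tilde H^{n-2}(p,r)\otimes u_r[-n]\;,
$$
and define $\hat w_q$ in the same way.

\begin{theorem}\label{ExtThm}
For every $\bm\lambda\in\bm\Lambda$,
$$
\E(K_{\bm\lambda})\cong\Big(\bigoplus_{\xi,\eta}m^{\lambda_0;\mu_0}_{\xi;\eta}\,(\hat u_0)_\xi\otimes(\hat w_0)_\eta\,[\,|\xi|-|\lambda_0|\,]\Big)\otimes\bigotimes_{p>0}(\hat u_p)_{\lambda_p}\otimes\bigotimes_{q>0}(\hat w_q)_{\mu_q}\;.
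$$
\end{theorem}

\begin{proof}
Consider the datum $(u_p,w_q)$ in $\mathcal R$ with zero pairing and with all nonidentity transition maps zero. It defines a symmetric monoidal functor $\Theta_0$ on standard modules, which kills noninvertible diagrams. By (\ref{HomK}) and Schur--Weyl duality, $\Theta_0(N)\cong\bigoplus\Hom(K_{\bm\kappa},N)\otimes S_{\bm\kappa}$ naturally in $N$. So $\E(M)$ is the cohomology of $\Theta_0$ applied to a standard resolution of $M$. Tensor products of standard resolutions are standard resolutions. By the K\"unneth formula $\E$ is symmetric monoidal, and therefore commutes with Schur functors.

Next we show that $\E(I\otimes E_p)=\hat u_p$. Work with functors from $P$ to vector spaces, and let $\CC_r$ be the simple functor supported at $r$. By Lemma \ref{FG}(a) for words of length one, $\CC_p$ has a resolution $R_\bullet$ by finite sums of the representable functors $\CC[\Hom_P(r,-)]$. Replace each of these by $X^r$ and reverse the arrows. The component of degree $s\in P$ of the resulting complex is $E_s\otimes R_\bullet(s)^*$, so the complex resolves $E_p$. Tensoring with $I$ and applying $\Theta_0$ gives $\bigoplus_r\Hom(R_\bullet,\CC_r)\otimes u_r$. Now compute $\Ext^n(\CC_p,\CC_r)$ with the normalized bar resolution. Its $n$-cochains are the functions on chains $p=p_0<\dots<p_n=r$, so it equals $\tilde H^{n-2}(p,r)$ for $r>p$, as in \cite{Ci,IZ}. For $r=p$ it is $\CC$ in degree $0$, and for other $r$ it vanishes. This proves the claim, and likewise $\E(I\otimes F_q)=\hat w_q$.

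Finally, tensor (\ref{Kos}) for $V_{\lambda_0;\mu_0}$ with $I$ and the other factors of $L_{\bm\lambda}$. We obtain a resolution $G^\bullet$ of $K_{\bm\lambda}$, and $\bigoplus_k\E(G^k)[-k]$ is the asserted expression. As a polynomial functor, $\E(G^k)$ is homogeneous of degree $\sum|\lambda_p|+\sum|\mu_q|-2k$. For fixed $\bm\kappa$, the spectral sequence $\Ext^i(K_{\bm\kappa},G^k)\Rightarrow\Ext^{i+k}(K_{\bm\kappa},K_{\bm\lambda})$ thus has at most one nonzero column.
\end{proof}

\begin{example}
Let $P$ be the poset of faces of a finite simplicial complex $\Gamma$, including the empty face, with a greatest element $\top$ adjoined. In the split model,
$$
\Ext^n_\T(E_\top,E_0)\cong\tilde H^{n-2}(\Gamma)\;.
$$
If $\Gamma$ consists of two disjoint edges, this is nonzero for $n=2$. However, the simples $S$ with $\Ext^1(S,E_0)\neq0$ are the $E_r$ with $r$ a vertex, and for these $\Ext^1(E_\top,S)=0$. So the Ext-algebra is not generated in degree one, and $\T$ is not Koszul.
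\end{example}

We now specialize to the Mackey model. Write an ordinal $p$ as $p'+n(p)$, where $p'$ is zero or a limit ordinal and $n(p)\in\NN$. Put
$$
\deg\bm\lambda=\sum_p\big(n(p)-\tfrac12\big)(|\lambda_p|+|\mu_p|)\;,\qquad
a^{\lambda_\bullet}_{\kappa_\bullet}=\sum_{\sigma_\bullet,\rho_\bullet}\prod_{p\in P}N^{\lambda_p}_{\sigma_p\rho_{p+1}^\perp}N^{\kappa_p}_{\sigma_p\rho_p}\;,
$$
where $\rho_p=\emptyset$ unless $p$ is a successor ordinal belonging to $P$. Set
$$
e^{\bm\lambda}_{\bm\kappa}=\sum_{\xi,\eta}m^{\lambda_0;\mu_0}_{\xi;\eta}\;a^{\xi,\lambda_{>0}}_{\kappa_\bullet}\;a^{\eta,\mu_{>0}}_{\nu_\bullet}\;.
$$
Let $\bm\kappa(\sigma,\rho)$ denote $\bm\kappa$ with $\kappa_1,\nu_1$ replaced by $\sigma,\rho$.

\begin{coro}\label{ExtMackey}
Let $\tau$ be any ordinal. The groups $\Ext^k_{\T_\tau}(K_{\bm\kappa},K_{\bm\lambda})$ and $\Ext^k_{\TT_\tau}(L_{\bm\kappa},L_{\bm\lambda})$ vanish unless $k=\deg\bm\kappa-\deg\bm\lambda$. For this $k$,
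$$
\dim\Ext^k_{\T_\tau}(K_{\bm\kappa},K_{\bm\lambda})=e^{\bm\lambda}_{\bm\kappa}\;,\qquad
\dim\Ext^k_{\TT_\tau}(L_{\bm\kappa},L_{\bm\lambda})=\sum_{\zeta,\sigma,\rho}N^{\kappa_1}_{\sigma\zeta}N^{\nu_1}_{\rho\zeta^\perp}\,e^{\bm\lambda}_{\bm\kappa(\sigma,\rho)}\;.
$$
\end{coro}

\begin{proof}
A nonempty open interval of ordinals has a least element, so it is contractible. Hence $\hat u_p=u_p\oplus u_{p+1}[-1]$, without the second term if $p=\max P$. It follows that
$$
(\hat u_p)_\lambda=\bigoplus_{\sigma,\rho} N^\lambda_{\sigma\rho^\perp}(u_p)_\sigma\otimes(u_{p+1})_\rho[-|\rho|]\;.
$$
Moving a box from $p$ to $p+1$, or deleting one box from each of $\lambda_0,\mu_0$, raises both $\deg$ and the cohomological degree by one. Theorem \ref{ExtThm} now gives the statement for $\T_\tau$.

The exact functor $I\otimes-$ is left adjoint to the exact forgetful functor $\T_\tau\to\TT_\tau$. So $\Ext_{\TT_\tau}(L_{\bm\kappa},M)=\Ext_{\T_\tau}(K_{\bm\kappa},M)$ for $M\in\T_\tau$. Put $\Omega=(X\otimes Y)/D=X^1\otimes Y^1$. As in \cite{ChP21,PT}, we resolve $\CC$ by the de Rham complex $I\otimes\Lambda^\bullet\Omega$ of the polynomial ring $I$. Then $K_{\bm\lambda}\otimes\Lambda^\bullet\Omega$ resolves $L_{\bm\lambda}$ in $\TT_\tau$, and
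$$
\E(K_{\bm\lambda}\otimes\Lambda^j\Omega)=\E(K_{\bm\lambda})\otimes\bigoplus_{|\zeta|=j}(u_1)_\zeta\otimes(w_1)_{\zeta^\perp}\;.
$$
The last factor raises $\deg$ by $j$. The spectral sequence of this resolution is therefore concentrated in total degree $\deg\bm\kappa-\deg\bm\lambda$. It degenerates, and the formula follows.
\end{proof}

\begin{rem}
For finite $\tau$ these dimensions are those of \cite{PT}. In the expression for the degree $k$ in the arXiv version of that paper, the first summand $|\lambda|-|\kappa|$ should be read as $\frac12(|\lambda|-|\kappa|+|\mu|-|\nu|)$.
\end{rem}

\section{Universality}

The posets $P,Q$ are again arbitrary. A functor is {\it left exact} if it is linear and preserves kernels. A datum is {\it continuous} if $A^p=\varinjlim_{r<p}A^r$ and $B^q=\varinjlim_{r<q}B^r$ whenever the label $p$ or $q$ is a limit ordinal.

\begin{theorem}\label{Univ}
Fix any model for $(P,Q)$, and let $\D$ be a tensor category.
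\begin{enumerate}
\item[{\rm (i)}] Evaluation on the canonical datum is an equivalence from the category of left exact symmetric monoidal functors $\Phi:\Tf\to\D$ to the category of data in $\D$.

In particular, let $A\otimes B\to{\bf 1}$ be a morphism, and let $(A_p)_{p\in P}$, $(B_q)_{q\in Q}$ be increasing families of subobjects with $A_0=0$, $B_0=0$. There is a functor $\Phi$, unique up to monoidal isomorphism, which sends the canonical datum to $(A/A_p,\,B/B_q)$ with this pairing. It sends $I\otimes\bigoplus_{r\not\ge p}E_r$ to $A_p$ and $I\otimes\bigoplus_{r\not\ge q}F_r$ to $B_q$.
\item[{\rm (ii)}] Suppose that each of $P,Q$ is finite or a successor ordinal, that $\D$ is a Grothendieck category whose tensor product commutes with direct limits, and that the datum is continuous. Then $\Phi$ extends to a left exact symmetric monoidal functor $\T\to\D$ preserving directed unions. The extension is unique up to isomorphism.
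\end{enumerate}
Both statements apply to $\T_\tau$ for every ordinal $\tau$.
\end{theorem}

Part (ii) needs one lemma, since objects of $\Tf$ may have infinite length.

\begin{lemma}\label{Compact}
Let each of $P,Q$ be finite or a successor ordinal. Let $f:N\to N'$ be a morphism of standard modules in which no label is a limit ordinal. If $M=\ker f$ is a directed union of submodules $M_i$, then $M=M_i$ for some $i$.
\end{lemma}

\begin{proof}
If $P$ is finite, put $r^+=r$ for $r\in P$. Otherwise let $r^+$ be the least element $\ge r$ of the finite set consisting of $\max P$ and the predecessors of the nonzero $P$-labels of $N,N'$. For each $P$-label $p$ of $N,N'$ we have $p\le r$ if and only if $p\le r^+$. Do the same for $Q$. Then composition with $\iota:d\to d^+$ is bijective on $\C(N,-)$ and $\C(N',-)$. By Theorem \ref{Inj}, $M^\perp(d)=\C(N',d)f$. So $h\in M^\perp(d)$ if and only if $\iota h\in M^\perp(d^+)$.

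Only finitely many spaces $\C(N,d^+)$ are nonzero, so for some $i$ we have $M_i^\perp(d^+)=M^\perp(d^+)$ for all $d$. If $h\in M_i^\perp(d)$, then $\iota h\in M^\perp(d^+)$, and hence $h\in M^\perp(d)$. Thus $M_i=M$ by Theorem \ref{Sub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Univ}]
(i) By \S4 and Theorem \ref{Inj}(a), data in $\D$ are equivalent to linear symmetric monoidal functors $\Theta$ on standard modules. We must extend $\Theta$ to $\Tf$. For $M=\ker(f:N\to N_1)$, left exactness forces $\Phi(M)=\ker\Theta(f)$.

Let $M'=\ker(f':N'\to N_1')$, and extend a morphism $h:M\to M'$ to $\tilde h:N\to N'$. By injectivity of standard modules, $f'\tilde h$ factors through $f$, and so does the difference of any two extensions. Therefore $\Theta(\tilde h)$ induces a morphism $\Phi(M)\to\Phi(M')$ depending only on $h$. This defines a functor $\Phi$, independent of the presentations up to canonical isomorphism. It preserves kernels by the first formula in (\ref{Ker}).

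By the second formula in (\ref{Ker}) and exactness of the tensor product of $\D$, the subobjects $\Phi(M)\otimes\Phi(M')$ and $\Phi(M\otimes_IM')$ of $\Theta(N)\otimes\Theta(N')$ coincide. This gives the monoidal structure. Its naturality and coherence can be checked after embedding in values of $\Theta$, where they hold. In the same way, a monoidal natural transformation on standard modules extends uniquely to kernels. This proves the equivalence. The last assertion holds because $\Phi$ preserves the kernels of $I\otimes X^0\to I\otimes X^p$ and $I\otimes Y^0\to I\otimes Y^q$.

(ii) We first show that if $M=\ker(f:N\to N')$ is a directed union of submodules $M_i$, then $\Phi(M)=\bigcup\Phi(M_i)$. Replace each limit label $p$ of $N,N'$ by a successor ordinal below $p$ and above all smaller labels that occur. These choices form a directed set. Each choice $\beta$ turns $f$ into a morphism $f_\beta:N_\beta\to N'_\beta$ given by the same diagrams, and the maps $\iota$ form a direct system mapping to $f$. By continuity $\Theta(f)=\varinjlim\Theta(f_\beta)$. Direct limits are exact in $\D$, so $\Phi(M)=\varinjlim\Phi(\ker f_\beta)$. By Lemma \ref{Compact} applied to the preimages of the $M_i$, each map $\ker f_\beta\to M$ factors through some $M_i$. This proves the claim.

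By Proposition \ref{Fin}(c), $\Tf$ is closed under subquotients, and every $M\in\T$ is the directed union of its subobjects $M'\in\Tf$. So we must put $\Phi(M)=\varinjlim\Phi(M')$. This is a functor, and it is left exact because direct limits are exact in $\D$. By the claim it preserves directed unions. Finally, $M_1\otimes_IM_2$ is the directed union of the modules $M_1'\otimes_IM_2'$, so the extension is symmetric monoidal.
\end{proof}

\begin{coro}\label{Indep}
Up to symmetric monoidal equivalence, $\Tf$ depends only on $P$ and $Q$. If each of $P,Q$ is finite or a successor ordinal, the same is true of $\T$. In particular, for every countable ordinal $\tau$, the category $\T_\tau$ is equivalent to a category of modules over a Lie algebra of $\NN\times\NN$-matrices, with the ordinary tensor product.
\end{coro}

\begin{proof}
Apply Theorem \ref{Univ} to the canonical data of two models. For successor ordinals these data are continuous. By uniqueness the resulting functors are mutually inverse. For the last statement compare the Mackey model with the split model, in which $I=\CC$ and $\B$ is countable.
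\end{proof}

\end{document}
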